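\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}

\begin{document}

\title{Weak turbulence of imperfect vibrating plates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A plate that is not flat at rest has a quadratic nonlinearity. Boudaoud et al. [Phys. Rev. Lett. {\bf 100}, 234504 (2008)] conjectured that it produces a velocity spectrum $\epsilon^{1/2}f^{-1/2}$, where $\epsilon$ is the energy flux and $f$ the frequency. Here the corresponding weak turbulence theory is worked out. An imperfection with height spectrum $q^{-\sigma}$ gives the exact, local solution $\epsilon^{1/2}f^{\sigma/4-1}$ for $0\le\sigma<4$. The conjectured law is thus obtained for $\sigma=2$, whereas a smooth imperfection cannot sustain it. With a damping rate $f^{\delta}$, the cut-off frequency scales as $\epsilon^{2/(\sigma+4\delta)}$, and both exponents of the measured collapse are recovered for $\sigma=4$. Finally, for short-range imperfections, the Kolmogorov constant is found in closed form, and the cascade law is shown to hold on average for arbitrary initial spectra.
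\end{abstract}

\maketitle

Weakly nonlinear waves exchange energy through resonances, and the lowest resonance allowed by symmetry usually decides how energy is shared between scales. In weak turbulence theory~\cite{zlf}, a flux $\epsilon$ sustains a Kolmogorov--Zakharov (KZ) spectrum proportional to $\epsilon^{1/2}$ when waves interact in threes, and to $\epsilon^{1/3}$ when they interact in fours. A flat elastic plate belongs to the second class, because its two faces are equivalent. Its predicted velocity spectrum depends on the frequency $f$ only through a logarithm~\cite{during}.

The first measurements disagreed with this prediction~\cite{boudaoud,mordant}. The spectra decayed roughly as $f^{-1/2}$, and collapsed according to
\begin{equation}
P_v(f)=\epsilon^{\mu}\,\phi(f/f_c),\qquad f_c\propto\epsilon^{\alpha},
\label{collapse}
\end{equation}
with $\mu=1/2$ and $\alpha=0.33\pm0.01$. Boudaoud et al.~\cite{boudaoud} invoked three-wave interactions due to geometrical imperfections, postulated $P_v\sim\epsilon^{1/2}f^{-1/2}$, and asked for a theory of this regime. Later work showed that damping steepens the spectra of flat plates~\cite{humbert13,miquel}. A diffusion model with damping rate $f^\delta$ gives $\mu=1/3$ and $\alpha=2/(3+3\delta)$~\cite{humbert16}. Simulations with large-scale imperfections showed no change in the cascade~\cite{ducceschi}. Randomly warped sheets have been studied for their static response~\cite{kosmrlj} and their linear waves~\cite{kernes}. The mechanism closest to ours is that of Migliorelli et al.~\cite{migliorelli}, who showed that random coefficients open three-wave resonances in an anharmonic chain and speed up its thermalization. To our knowledge, no cascade spectrum has been derived for an imperfect plate.

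Here we obtain the three-wave kinetic equation of such a plate and its KZ solutions. We then determine which imperfections can support a cascade, and where damping cuts it off. The kinetic equation rests on the usual closure of weak turbulence, which we assume. Its consequences are derived with no further approximation.

We consider a plate of thickness $h$, Young's modulus $E$, Poisson's ratio $\nu$ and density $\rho$. Its stress-free shape is $w(\bm r)$, and $\xi$ is the deflection from this shape. Lengths are in units of $\ell=h/\sqrt{12(1-\nu^2)}$ and velocities in units of $c_0=\sqrt{E/\rho}$. In the von K\'arm\'an model of imperfect plates~\cite{camier}, the energy per unit mass is the spatial mean of
\begin{equation}
\tfrac12\dot\xi^2+\tfrac12(\Delta\xi)^2
+\tfrac12\Big\{\Delta^{-1}\big([w,\xi]+\tfrac12[\xi,\xi]\big)\Big\}^2,
\label{energy}
\end{equation}
where $[a,b]=a_{xx}b_{yy}+a_{yy}b_{xx}-2a_{xy}b_{xy}$. Bending waves have angular frequency $\omega=k^2$. We work in a large periodic box of side $L$, with no mean stress. The imperfection is random, homogeneous and isotropic, and its Fourier coefficients $w_{\bm q}$ have variance $S(q)/L^2$.

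In Fourier space the bracket multiplies two modes by $|\bm k\times\bm k'|^2$. The part of (\ref{energy}) that is cubic in $\xi$ is therefore $\frac16\sum Jw_{\bm q}\xi_{\bm k_1}\xi_{\bm k_2}\xi_{\bm k_3}$, where $\bm q=-\bm k_1-\bm k_2-\bm k_3$ and
\begin{equation}
J=J_1+J_2+J_3,\quad
J_3=\frac{|\bm q\times\bm k_3|^2\,|\bm k_1\times\bm k_2|^2}{|\bm k_1+\bm k_2|^4}.
\label{vertex}
\end{equation}
The terms $J_1$ and $J_2$ follow by permutation. With $\xi_{\bm k}=(a_{\bm k}+a^*_{-\bm k})/\sqrt{2\omega}$, the resonant part is $\frac12\sum Va_1a_2a_3^*+\mathrm{c.c.}$, where $V=Jw_{\bm q}/\sqrt{8\omega_1\omega_2\omega_3}$ is evaluated with $\bm k_3$ reversed. As in~\cite{migliorelli}, the frozen field supplies momentum but no energy.

The closure consists in factorizing fourth moments in terms of $N_j=\langle|a_j|^2\rangle$. The correlator $G=\langle a_1a_2a_3^*\rangle$ then obeys
\[
i\dot G=(\omega_1+\omega_2-\omega_3)G-V^*\mathcal B,
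\]
with $\mathcal B=N_1N_2-N_3(N_1+N_2)$. At long times, $\mathrm{Im}(VG)=\pi|V|^2\mathcal B\,\delta(\omega_3-\omega_1-\omega_2)$. For any function $\varphi(\omega)$, the sum $\sum\varphi N$ changes at the rate $\sum(\varphi_3-\varphi_1-\varphi_2)\,\mathrm{Im}(VG)$.

We take the waves to be isotropic. There are $L^2/4\pi$ modes per unit $\omega$, so we set $n(\omega)=L^2N/4\pi$. Then $P=\omega n$ is the velocity spectrum, with $\int_0^\infty P\,d\omega=\langle\dot\xi^2\rangle$ and $fP_v(f)=\omega P(\omega)$. From now on $x$, $y$ and $z=x+y$ denote the frequencies of a triad. Adding a source $F\ge0$ and a damping rate $\gamma$, we obtain
\begin{align}
\frac{d}{dt}\int\varphi n={}&\iint WB\,[\varphi(z)-\varphi(x)-\varphi(y)]\,dx\,dy\nonumber\\
&+\int\varphi\,(F-\gamma n),\label{kin}\\
W(x,y)={}&\frac{\langle J^2S(q)\rangle}{32\,xyz},\label{W}
\end{align}
where $B=n(x)n(y)-n(z)[n(x)+n(y)]$. Here and below, brackets denote an average over the three independent directions of the wavevectors. The source acts at frequencies below $\omega_i$ and injects the power $\epsilon=\int\omega F$.

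The collision term in (\ref{kin}) is of order $w^2\xi^4$. Elastic scattering, of order $w^4\xi^2$, conserves frequency and vanishes on isotropic spectra. Four-wave collisions are of order $\xi^6$. By power counting, (\ref{kin}) applies at wavenumber $k$ if
\begin{equation}
\int S(q)\min(1,q/k)^4\,d^2q\ll1,\qquad P\ll k^4S(k).
\label{valid}
\end{equation}
In words, the imperfection at that scale is smaller than the thickness and larger than the waves.

We study the spectra
\begin{equation}
S(q)=Aq^{-\sigma},\quad 0\le\sigma<6,\qquad \beta\equiv1-\sigma/4 .
\label{S}
\end{equation}
Only $q\le3\sqrt z$ enters (\ref{W}), so $S$ can be truncated beyond the dissipative range to meet (\ref{valid}). We also study \emph{smooth} imperfections, meaning that $S$ is nonincreasing and the mean square curvature is finite. For them we set $A=\int q^5S\,dq$ and $\beta=-1/2$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds, with positive constants that depend only on the exponents of $S$ and $\gamma$.

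We first bound the kernel:
\begin{align}
W(x,y)&\lesssim A\,x^{\beta}y^{\beta-1} &&(y\le x),\label{Wup}\\
W(x,y)&\gtrsim A\,x^{2\beta-1} &&(x/2\le y\le x).\label{Wlow}
\end{align}
The upper bound holds for both classes of imperfection, and the lower bound for (\ref{S}). The latter is immediate, since $S(q)\ge A(3\sqrt z)^{-\sigma}$ and $\langle J^2\rangle\ge\langle J_3^2\rangle=9y^2z^2/64$, an average computed below.

To obtain (\ref{Wup}), let $k_1^2=y$, $k_2^2=x$, $k_3^2=z$ and $p=|\bm k_1+\bm k_2|$. We have $|\bm k_1\times\bm k_2|\le p\min(k_1,k_2)$ and $|\bm q\times\bm k_3|\le p\min(q,k_3)$. Treating $J_1$ and $J_2$ in the same way gives
\[
J\le4k_2^2\min(q,k_1)^2 .
\]
The event $q<Q$ requires $|p-k_3|<Q$. Since $p^2-k_3^2=2k_1k_2\cos\theta$, where $\theta$ is the angle between $\bm k_1$ and $\bm k_2$, this forces $|\cos\theta|<2Q/k_1$. Given $\bm k_1$ and $\bm k_2$, the event also confines $\bm k_3$ to a fraction at most $Q/k_3$ of its circle. Its probability is thus $\lesssim Q\min(Q,k_1)/(k_1k_2)$. Summing over the shells $Q\le q<2Q$, with $Q$ a power of 2, yields
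\[
\langle J^2S\rangle\lesssim\frac{k_2^3}{k_1}\sum_{Q\le4k_2}S(Q)\,Q\min(Q,k_1)^5 .
\]
Now $\min(Q,k_1)^5\le Q^{4-2\beta}k_1^{1+2\beta}$. Moreover $\sum S(Q)Q^{5-2\beta}\lesssim Ak_2^{1+2\beta}$: this is a geometric series for (\ref{S}), and follows from the definition of $A$ in the smooth case. Dividing by $xyz\asymp k_1^2k_2^4$ gives (\ref{Wup}).

We now look for a cascade. Taking $\varphi=\omega\,1_{\omega<\Omega}$ in (\ref{kin}) gives the energy flux through the frequency $\Omega$,
\begin{equation}
\Pi(\Omega)=\iint\chi_\Omega\,WB\,dx\,dy .
\label{flux}
\end{equation}
The weight $\chi_\Omega$ is symmetric in $x$ and $y$, and for $y\le x$ it equals $y\,1_{y<\Omega\le z}+x\,1_{x<\Omega\le z}$. For (\ref{S}), $W$ is homogeneous of degree $2\beta-1$. Hence the only power law that can carry a finite, nonzero, constant flux is $P=C\omega^{-\beta}$.

To evaluate its flux, put $y=uz$ and $x=sz$, with $s=1-u$. Then $\int\chi_\Omega\,dz/z^2=\eta(u)\equiv-u\ln u-s\ln s$. Therefore $\Pi=K_\sigma AC^2$ for all $\Omega$, with
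\begin{equation}
K_\sigma=\int_0^1\frac{W(s,u)}{A}\,
\frac{1-u^{1+\beta}-s^{1+\beta}}{(us)^{1+\beta}}\,\eta(u)\,du .
\label{K}
\end{equation}
By (\ref{Wup}), the integrand is $O(u^{\min(0,\beta)}|\ln u|)$ as $u\to0$, and it is symmetric about $u=1/2$. The flux thus converges absolutely, which means that the transfer is local. The factor $1-u^{1+\beta}-s^{1+\beta}$ has the sign of $\beta$, and so does $K_\sigma$. This gives our main result: for $0\le\sigma<4$, the spectrum
\begin{equation}
P(\omega)=\left(\frac{\epsilon}{K_\sigma A}\right)^{1/2}\omega^{\sigma/4-1}
\label{KZ}
\end{equation}
is an exact stationary solution for $F=\gamma=0$, carrying the flux $\epsilon$ to high frequencies. For $4\le\sigma<6$ no power law does so.

The law postulated in~\cite{boudaoud} is the case $\sigma=2$, in which every octave of wavelengths contributes equally to the variance of $w$. On (\ref{KZ}), the second condition (\ref{valid}) reads $\epsilon\ll A^3\omega^{6\beta}$, so it improves along the cascade.

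Measured spectra are not pure power laws, but they decrease with frequency once the modal peaks are smoothed out. We therefore bound the flux of an arbitrary nonincreasing $P$:
\begin{gather}
\Pi(\Omega)\gtrsim A\,\Omega^{2\beta}\big[P(\Omega)^2-P(\tfrac32\Omega)^2\big],\label{Flow}\\
\frac1\Omega\int_\Omega^{2\Omega}\!\Pi\lesssim
A\int_0^{2\Omega}\!y^\beta P\,dy\int_{\Omega/4}^\infty\!x^{\beta-2}P\,dx .\label{Fup}
\end{gather}
These hold whenever (\ref{Wlow}) and (\ref{Wup}) do, respectively. Both rest on the identity
\begin{equation}
B=\frac{P(y)[P(x)-P(z)]}{yz}+\frac{P(x)[P(y)-P(z)]}{xz},
\label{B}
\end{equation}
which shows that $B\ge0$ for every triad. Keeping only the square $\frac34\Omega<x,y<\Omega$ in (\ref{flux}) gives (\ref{Flow}).

For (\ref{Fup}), we may restrict to $y\le x$ by symmetry. The mean of $\chi$ over the octave $(\Omega,2\Omega)$ is at most $3y$, and it vanishes unless $y<2\Omega$ and $x>\Omega/2$. From (\ref{B}),
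\[
B\le P(y)\left[\frac{P(x)-P(x+y)}{xy}+\frac{P(x)}{x^2}\right].
\]
Since $\int_X^\infty[P(x)-P(x+y)]\,dx\le yP(X)$, we get, for any fixed $b\le1$,
\begin{equation}
\int_{\max(X,y)}^\infty x^bB\,dx\lesssim P(y)\int_{X/2}^\infty x^{b-2}P\,dx .
\label{aux}
\end{equation}
Taking $b=\beta$ and $X=\Omega/2$, and using (\ref{Wup}), gives (\ref{Fup}).

A first consequence concerns smooth imperfections. Suppose that $P$ is nonincreasing and $P\le C\epsilon^{1/2}(\omega+\omega_i)^{-1/2}$, as in the conjecture. Then (\ref{Fup}) with $\beta=-1/2$ yields
\begin{equation}
\frac1{\epsilon\,\Omega}\int_\Omega^{2\Omega}\Pi\lesssim\frac{AC^2}{\Omega^2}\ln\left(2+\frac{\Omega}{\omega_i}\right).
\label{nogo}
\end{equation}
Three-wave interactions can thus carry a given fraction of the injected power only up to a frequency that is independent of $\epsilon$. They cannot sustain an $f^{-1/2}$ range that keeps widening with the forcing. This is consistent with the simulations of~\cite{ducceschi}.

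Next, we include the damping $\gamma=\gamma_0\omega^\delta$, with $\delta>0$, for the imperfections (\ref{S}). Define $P_c$ and $\omega_c$ by $AP_c^2\omega_c^{2\beta}=\gamma_0P_c\omega_c^{1+\delta}=\epsilon$, that is,
\begin{equation}
\omega_c=\left(\frac{\epsilon A}{\gamma_0^2}\right)^{2/(\sigma+4\delta)},\quad
P_c=\left(\frac{\epsilon}{A}\right)^{1/2}\omega_c^{-\beta}.
\label{cutoff}
\end{equation}
Measuring $P$ and $\omega$ in these units sets $\epsilon=A=\gamma_0=1$ in the steady equation. For injection at zero frequency, steady states at different powers are therefore exact rescalings of one another, of the form (\ref{collapse}) with
\begin{equation}
\alpha=\frac{2}{\sigma+4\delta},\qquad \mu=\frac12-\alpha\beta .
\label{exponents}
\end{equation}

The flux bounds also fix the shape of the spectrum. There is a constant $c>0$, depending only on $\sigma$ and $\delta$, such that every nonincreasing steady state satisfies, for $\omega_i<\omega<c\,\omega_c$,
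\begin{equation}
\frac{P(\omega)}{P_c}\asymp
\begin{cases}
(\omega_c/\omega)^{1-\sigma/4}, & 0\le\sigma<4,\\
\ln^{1/2}(\omega_c/\omega), & \sigma=4,\\
1, & 4<\sigma<6.
\end{cases}
\label{three}
\end{equation}
In addition, $P\le(1+\delta)P_c(\omega_c/\omega)^{1+\delta}$ at all frequencies, so that $\omega_c$ is indeed the cut-off. Such forms are suggested by diffusion models, but those models are uncontrolled and can fail~\cite{israeli}. We derive (\ref{three}) from the full collision integral.

In the reduced units, the steady balance is $\Pi(\Omega)=\int_0^\Omega(\omega F-\omega^\delta P)\,d\omega$. As $\Pi\ge0$, we have $\int\omega^\delta P\le1$, and monotonicity gives $P\le(1+\delta)\omega^{-1-\delta}$. As $\Pi\le1$, summing (\ref{Flow}) over the frequencies $(3/2)^j\omega<1$ gives
\begin{equation}
P(\omega)^2\lesssim1+\int_\omega^1\Omega^{-2\beta-1}\,d\Omega\qquad(\omega<1).
\label{upper}
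\end{equation}
These are the three upper bounds in (\ref{three}). Since $1+\delta>\beta$, they imply that at most half the power is dissipated below some fixed $c_1>0$. Hence $\Pi\ge1/2$ on $(\omega_i,c_1)$.

For the lower bound when $\beta<0$, we apply (\ref{Fup}) at $\Omega=c_1/2$. It gives $P(c_1/8)\gtrsim1$, and monotonicity extends this to lower frequencies. When $\beta>0$, we have $P\lesssim\omega^{-\beta}$ everywhere. Splitting the last integral of (\ref{Fup}) at $\Lambda\Omega$ gives
\[
1\lesssim\ln(4\Lambda)\,\Omega^\beta P(\Omega/4)+1/\Lambda
\]
for $\omega_i<\Omega<c_1/2$ and any $\Lambda>1$. A large fixed $\Lambda$ yields the lower bound.

When $\beta=0$, we integrate the flux over $\ln\Omega$. For $y\le x$, the weight $\int_\omega^\infty\chi_\Omega\,d\Omega/\Omega$ vanishes unless $z>\omega$, and is then at most
\[
y\left[1+\ln\frac{z}{\max(y,\omega)}\right]\lesssim y\left[\frac{x}{\max(y,\omega)}\right]^{1/2}.
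\]
Also $W\lesssim1/y$. By (\ref{aux}) with $b=1/2$, the triads with $y<\omega$ contribute $\lesssim P(\omega/4)\,\omega^{-1}\int_0^\omega P$. For $y>\omega$, put $x=\lambda y$ and bound the first factor of each term of (\ref{B}) by $P(\omega)$. For $1\le a<a'$ we have
\[
\int_\omega^\infty[P(ay)-P(a'y)]\frac{dy}{y}\le P(\omega)\ln\frac{a'}{a}.
\]
These triads therefore contribute at most a constant times
\[
P(\omega)^2\int_1^\infty\left[\frac{\ln(1+1/\lambda)}{\lambda^{1/2}}+\frac{\ln(1+\lambda)}{\lambda^{3/2}}\right]d\lambda,
\]
and the integral converges. Using (\ref{upper}) and $\Pi\ge1/2$, we find $\ln(c_1/\omega)\lesssim P(\omega/4)\ln^{1/2}(e/\omega)$ for $\omega_i<\omega<c_1$. This completes the derivation of (\ref{three}). Only the bounds (\ref{Wup}) and (\ref{Wlow}) were used, so the result also holds if $S$ merely stays within fixed factors of a power law.

Finally, we consider $\sigma=0$, for which monotonicity need not be assumed. This case describes a plate covered with independent dents much smaller than the wavelength, and $A$ is the integral of the height correlation function. The kernel is then explicit. For $y\le x$, with $u=y/z$ and $s=1-u$,
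\begin{gather}
W=\frac{A\,y\,R(u)}{2048},\nonumber\\
R(u)=\frac{10}{s}+8+31s+8us^2+25u^2s^3 .
\label{R}
\end{gather}

To compute it, measure the angles $\theta$ of $\bm k_2$ and $\theta'$ of $\bm k_3$ from $\bm k_1$, with no ordering of the frequencies. Let $m=\min(\omega_1,\omega_2)$ and $r=m/\max(\omega_1,\omega_2)$. Then (\ref{vertex}) becomes
\[
J_3=\frac{m\omega_3}{2}\big[b-\mathrm{Re}(ge^{-2i\theta'})\big],\quad
g=\frac{\omega_1\omega_2\sin^2\theta}{m(k_1+k_2e^{-i\theta})^2},
\]
where $b=|g|=\sin^2\psi$ and $\psi=\arg(\sqrt r+e^{i\theta})$. The function $e^{-2i\psi}$ contains only negative harmonics of $\theta$. Hence $\langle b^2\rangle=3/8$ and $\langle J_3^2\rangle=9m^2\omega_3^2/64$.

Expanding the denominators in powers of $\sqrt r$ gives the coefficients of $e^{ij\theta}$. They are $b_0=1/2$, $b_{\pm2}=(r-1)/4$, and
\[
4(g_{-2},g_0,g_2)=
\begin{cases}
(6r-5r^2-1,\,2-3r,\,-1),\\
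(0,\,-1,\,2-3r),
\end{cases}
\]
for $\omega_1>\omega_2$ and $\omega_1<\omega_2$ respectively. With primes referring to the pair $(1,3)$,
\begin{multline*}
\langle J_2J_3\rangle=\tfrac14mm'\omega_2\omega_3\big[b_0b_0'-b_2g_0'-g_0b_2'\\
+\tfrac12(g_2g_2'+g_{-2}g_{-2}')\big].
\end{multline*}
For $(\omega_1,\omega_2,\omega_3)=(u,s,1)$ with $u\le s$, these formulas and their permutations give
\begin{align*}
64\textstyle\sum_j\langle J_j^2\rangle&=9u^2(1+2s^2),\\
128\langle J_2J_3\rangle&=u^2(8s-4u-4us+9u^2),\\
128\langle J_1J_3\rangle&=u^2(8s-4u+6us-s^2),\\
128\langle J_1J_2\rangle&=u^2s^2(7+8us+25u^2s^2).
\end{align*}
The four lines add up to $64\langle J^2\rangle=u^2sR$, which gives (\ref{R}).

Equation (\ref{K}) now reads $512K_0=\int_0^{1/2}R\,\eta\,du/s$. On $(0,\frac12)$, the integrals of $\eta$ against $s^{-2}$, $s^{-1}$, $1$, $us$ and $u^2s^2$ are, in this order,
\[
2\ln2-\tfrac{\pi^2}{12},\quad
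\tfrac{\pi^2}{12}+\tfrac12\ln^22-\ln2,\quad
\tfrac14,\quad\tfrac7{144},\quad\tfrac{37}{3600}.
\]
Hence
\begin{equation}
K_0=\frac1{512}\left(\frac{403}{48}-\frac{\pi^2}{6}+12\ln2+4\ln^22\right).
\end{equation}
As $K_0^{-1/2}\simeq5.49$, the one-sided KZ spectrum in physical units is
\begin{equation}
P_v(f)\simeq5.49\left(\frac{\epsilon\,c_0\,\ell^5}{A}\right)^{1/2}\frac1f ,
\label{white}
\end{equation}
where $\epsilon$ is the power per unit mass. It contains no adjustable parameter.

Up to constant factors, this law is reached on average from any initial spectrum $n\ge0$ of finite energy and wave action. More precisely, let $F$ be supported in $[\omega_i/2,\omega_i]$, and let an overline denote the time average with weight $e^{-t/\tau}/\tau$. There are constants $c$ and $\Lambda$, depending at most on $\delta$, such that for all large enough $\tau$,
\begin{equation}
\overline{\Big(\int_{\Omega/2}^{\Lambda\Omega}P\,d\omega\Big)^2}\asymp\frac{\epsilon}{A},
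\qquad \omega_i<\Omega<c\,\omega_c .
\label{average}
\end{equation}

We first note that the solution exists for all times. Let $\mathcal E=\int P$ and $\|n\|=\int(1+\omega)|n|$. Since $W\lesssim A\min(x,y)$, the collision term is a bounded quadratic map for this norm. Its size is $\lesssim A\mathcal E\|n\|$ and its loss rate is $\lesssim A\mathcal E$. Picard iteration gives a unique nonnegative solution, which is global because $\dot{\mathcal E}=\epsilon-\int\gamma P\le\epsilon$.

To establish (\ref{average}) we use a concave test function, as was done for another kernel in~\cite{kierkels}. Take $\varphi=\min(\omega,\Omega)$ and $d(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)$, so that $0\le d\le\Omega$. After a shift of variable in the terms containing $n(z)$, the collision term in (\ref{kin}) equals $-\mathcal T$, where
\begin{align}
\mathcal T={}&2\iint_{x>y}n(x)\,n(y)\,D\,dx\,dy,\nonumber\\
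D={}&[W(x,y)-W(x-y,y)]\,d(x,y)\nonumber\\
&+W(x-y,y)\,(y-|x-\Omega|)_+ .\label{D}
\end{align}

The key point is that $D\ge0$. On $[0,\frac12]$, the bound $s^{-3}\ge1+3u+6u^2+10u^3$ gives $R''\ge38-342u+870u^2>0$. Furthermore $R(0)=49$ and $R(0.35)>45.5>R(\frac12)$, while $10/s+31s>35$. Thus $43<R\le49$. By convexity, $R(u')\ge R(u)$ whenever $u'\le\min(u,0.35)$.

It follows that $W(x,y)\ge W(x-y,y)$. For $x\le15y/8$, this is because $49\times7/8<43$. For larger $x$, the argument $u'=y/(x+y)$ of $R$ in $W(x,y)$ is below both $0.35$ and the argument of $R$ in $W(x-y,y)$. The difference of the two kernels is $\gtrsim Ay$ when $x<3y/2$. It is also $\lesssim Ay^3/x^2$ for all $x>y$, since $R$ and $R'$ are bounded.

In particular, $D\gtrsim A\Omega^2$ for $\Omega<y<x<3\Omega/2$. Hence $\mathcal T\gtrsim A\,e(\Omega)^2$, where $e(\Omega)=\int_\Omega^{3\Omega/2}P$. Averaging (\ref{kin}) in time gives
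\begin{equation}
\overline{\mathcal T}=\int\varphi F-\int\varphi\gamma\,\overline n-\frac1\tau\int\varphi\,(\overline n-n|_{t=0}).
\label{budget}
\end{equation}
Dropping the negative terms, we get for large $\tau$ and all $\Omega$
\begin{equation}
A\,\overline{e(\Omega)^2}\lesssim\epsilon\min(1,\Omega/\omega_i).
\label{band}
\end{equation}
This gives the upper bound in (\ref{average}).

For the lower bound, the energy balance gives $\int\gamma\overline P\le2\epsilon$ for large $\tau$. Together with (\ref{band}), this bounds $\overline{\mathcal E}$ uniformly, so the last term of (\ref{budget}) tends to zero. In the damping term, frequencies above $8\Omega$ contribute at most $\epsilon/4$. Those below contribute $\lesssim\epsilon(\Omega/\omega_c)^\delta$, by (\ref{band}). Therefore $\overline{\mathcal T}\ge\epsilon/2$ for $\omega_i<\Omega<2c\,\omega_c$, if $c$ is small.

We now average $D$ over thresholds in $(\Omega,2\Omega)$. The result vanishes for $x<\Omega/2$, and is otherwise $\lesssim A\Omega y^3/x^2$. For the first term of (\ref{D}) this follows from the bounds above. The second term requires $x<y+2\Omega$, and its mean is $\lesssim Ay\min(\Omega,y^2/\Omega)$, which gives the same bound. Thus
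\[
\epsilon\lesssim A\int_{\Omega/2}^\infty\frac{\Omega\,dx}{x}\int_0^x\frac{y^2\,dy}{x^2}\;\overline{P(x)P(y)} .
\]
Cut both integrals into bands at $\Omega_j=(3/2)^j\Omega/2$. Apply the Cauchy--Schwarz inequality in time, and (\ref{band}) to the bands in $y$. This gives
\[
(\epsilon/A)^{1/2}\lesssim\sum_{j\ge0}(2/3)^j\Big(\overline{e(\Omega_j)^2}\Big)^{1/2}.
\]
By (\ref{band}) again, the terms beyond some fixed $j$ account for at most half of this lower bound. One of the remaining bands must then have mean square energy $\gtrsim\epsilon/A$, which proves (\ref{average}).

We can now return to the experiment of~\cite{boudaoud}, in which $\delta\simeq1/2$. A true $f^{-1/2}$ inertial range requires $\sigma=2$. Equation (\ref{exponents}) then gives $(\mu,\alpha)=(1/4,1/2)$, far from the measured pair. Conversely, $\mu=1/2$ requires $\sigma=4$, an imperfection whose slope is the same at all scales. The cut-off exponent is then $\alpha=1/3$, as measured, whereas the flat-plate model~\cite{humbert16} gives $(\mu,\alpha)=(1/3,4/9)$. Damping is thus enough to produce the observed cut-off law, without wave breaking. It was ruled out in~\cite{boudaoud} by a budget with an extra weight $f^{-1/2}$, which is absent from $\epsilon=\int\gamma P_v\,df$ (see also~\cite{humbert13}).

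No imperfection in the family (\ref{S}) therefore gives both the measured collapse and an asymptotic slope $-1/2$. For $\sigma=4$, the measured slope would be a local one on a curved profile, as proposed for flat plates in~\cite{humbert16}. The shape of the plate was not reported in~\cite{boudaoud}, and damped flat-plate simulations reproduce similar data~\cite{miquel}. We therefore do not claim that this plate had $\sigma=4$.

To summarize, the three-wave turbulence of a plate is governed by the roughness of its rest shape. Rough plates support the KZ spectra (\ref{KZ}), which include the law conjectured in~\cite{boudaoud}. Among nonincreasing steady spectra, the power law gives way to a logarithm at $\sigma=4$ and to a plateau beyond. We have not proved that damped steady states with this monotonicity exist, and the result for arbitrary initial spectra is limited to $\sigma=0$. Since $S(q)$ can be measured, or imposed by embossing, the predictions (\ref{KZ}), (\ref{exponents}) and (\ref{white}) can be tested directly.

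\end{document}
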